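\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\boldsymbol A}
\newcommand{\B}{\boldsymbol B}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\hh}{\mathcal H^{N-1}}
\newcommand{\LN}{\mathcal L^N}
\newcommand{\DM}{\mathcal{DM}^\infty_{\rm loc}(\Omega)}
\newcommand{\BVL}{(BV_{\rm loc}\cap L^\infty_{\rm loc})(\Omega,\R^m)}
\newcommand{\ut}{\widetilde u}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
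\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Nonlinear pairings under minimal assumptions]
{The pairing between divergence--measure fields and vector-valued BV functions under minimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anzellotti's pairing, divergence--measure fields, chain rule, Gauss--Green formula}
\subjclass[2020]{26B30, 28A15, 49Q15}

\begin{abstract}
We prove a chain rule for the divergence of $\B(x,u(x))$, where $u$ is a vector-valued function of bounded variation. We only assume that $\B(x,\cdot)$ is Lipschitz and that the measures $\Div_x\B(\cdot,w)$ have a common bound, and we show that both conditions are necessary. We represent all three parts of the resulting pairing measure and deduce a Gauss--Green formula. The main tool is a differentiability property of $BV$ functions relative to an arbitrary Radon measure.
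\end{abstract}

\maketitle

\section{Introduction}

The pairing of Anzellotti \cite{Anz} gives a meaning to the scalar product between a bounded vector field $\A$ with measure divergence and the gradient of a bounded $BV$ function $u$. It is the measure $(\A,Du)\ll|Du|$ in the Leibniz rule
\[
\Div(u\A)=u^*\Div\A+(\A,Du)
\]
(see also \cite{CF}). It is a basic tool for Gauss--Green formulas on sets of finite perimeter \cite{CP,CD3}, for conservation laws and for variational problems with linear growth.

Crasta and De Cicco \cite[Theorem 4.3]{CD4} replaced the product $u\A$ by a composition $\B(x,u(x))$. They obtained
\begin{equation}\label{f:intro}
\Div[\B(x,u(x))]=\tfrac12\left[F(x,u^+(x))+F(x,u^-(x))\right]\sigma+\mu,
\qquad |\mu|\le C|Du|,
\end{equation}
where $\Div_x\B(\cdot,w)=F(\cdot,w)\,\sigma$. Their theorem has three restrictions: $u$ is scalar, $\B(x,\cdot)$ is of class $C^1$, and $\bigvee_w|\Div_x\partial_w\B(\cdot,w)|$ is a Radon measure. The last condition makes $F$ Lipschitz in $w$. They also computed the pairing $\mu$, with a further hypothesis for its Cantor part. That hypothesis was removed by means of the coarea formula, in \cite{CD5} for integrable divergences and by Crasta, De Cicco and Malusa \cite{CDM} in general. The three restrictions are still present in \cite{CDM}.

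Our aim is to remove all of them. We take $u$ with values in $\R^m$ and assume only that $\B(x,\cdot)$ is Lipschitz, uniformly in $x$, and that
\[
|\Div_x\B(\cdot,w)|\le\sigma\qquad\text{for every }w\in\R^m,
\]
for some Radon measure $\sigma$. We construct a Borel density $F$, independent of $u$, for which \eqref{f:intro} holds (Theorem~\ref{t:chain}). The two assumptions are necessary for such a formula (Proposition~\ref{p:nec}).

In this generality $F$ need not be continuous in $w$. Each $F(\cdot,w)$ is determined only $\sigma$-a.e., so it is not clear that $F(x,\ut(x))$ has any meaning, and an arbitrary choice of the densities makes \eqref{f:intro} false (Example~\ref{e:version}). We define $F$ by differentiating along a family of radii that depends only on $\sigma$. This choice works for every $u$ because of the following estimate (Theorem~\ref{t:diff}). For every Radon measure $\lambda\ge0$ and $\lambda$-a.e.\ Lebesgue point $x$ of $u$,
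\begin{equation}\label{f:introdiff}
\fint_{B_r(x)}|u-\ut(x)|\,dy\le C\,\frac{|Du|(B_r(x))}{r^{N-1}}+o(1)\sup_{s\le2r}\frac{\lambda(B_s(x))}{s^{N-1}}
\qquad\text{as }r\to0.
\end{equation}
Here the oscillation is measured from the value $\ut(x)$, not from the mean on the ball. We are not aware of this estimate in the literature.

We then represent the absolutely continuous, Cantor and jump parts of $\mu$, with no further assumption (Theorem~\ref{t:repr}). As in the autonomous chain rule of Ambrosio and Dal Maso \cite{ADM}, the diffuse part only involves the values of $\B(y,\cdot)$ on an affine space tangent to $u$. If $\nabla_w\B$ is uniformly continuous in $w$, the formulas become (Theorem~\ref{t:expl})
\begin{gather*}
\mu^{ac}=\tr\big(\nabla_w\B(x,u)\nabla u\big)\,\LN,
\qquad
\mu^c=\nabla_w\beta^*(x,\ut)\cdot a\,|D^cu|,\\
\mu^j=\left[\beta^*(x,u^+)-\beta^*(x,u^-)\right]\hh\res J_u.
\end{gather*}
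Here $D^cu=a\otimes\nu\,|D^cu|$, and $\beta^*(\cdot,w)$ is the mean normal trace of $\B(\cdot,w)$. If $\B$ is merely Lipschitz in $w$ and $F$ is continuous in $w$, the formula for $\mu^c$ holds with a weak$^*$ directional derivative. The pointwise derivative may then fail to exist $|D^cu|$-a.e.\ (Example~\ref{e:nondiff}), in contrast with \cite{ADM}.

The closest results for vector-valued $u$ are those of \cite{DCL} and \cite{ACDD}. De Cicco and Leoni \cite{DCL} treat $u\in W^{1,1}$ and integrable divergences. They require $\Div_x\B$ to be approximately continuous in $w$, and $\B(x,\cdot)$ to be differentiable outside a fixed purely unrectifiable set. Ambrosio, Crasta, De Cicco and De Philippis \cite{ACDD} treat $u\in BV$, but they require $BV$ dependence on $x$, $C^1$ dependence on $w$, and moduli of continuity in $w$ for both $\nabla_w\B$ and the diffuse part of $D_x\B$. For scalar $u\in W^{1,1}$ see also \cite{DCFV}. We do not address the semicontinuity and relaxation questions of \cite{CD5,CDM}.

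\medskip
The paper is organized as follows. Section~\ref{s:prel} collects the known results that we use, and Section~\ref{s:diff} proves \eqref{f:introdiff}. In Section~\ref{s:ass} we state the assumptions on $\B$ and construct $F$ and the normal traces. Section~\ref{s:main} contains the main results, and Section~\ref{s:GG} the Gauss--Green formula.

\section{Preliminaries}\label{s:prel}

Throughout, $N\ge2$, $m\ge1$ and $\Omega\subset\R^N$ is open. Matrices carry the Euclidean norm, and $\omega_k$ is the volume of the unit ball of $\R^k$. Unless otherwise stated, $C$ denotes a constant that depends only on $N$ and $m$.

For a real or vector Radon measure $\tau$ in $\Omega$ and $B_r(x)\Subset\Omega$, set
\[
[\tau]_{x,r}:=\int(r-|y-x|)_+\,d\tau(y)=\int_0^r\tau(B_s(x))\,ds.
\]
This quantity is continuous in $(x,r)$. If $\lambda\ge0$ is a Radon measure, $d\tau/d\lambda$ denotes the density of the part of $\tau$ that is absolutely continuous with respect to $\lambda$. The Besicovitch theorem \cite[Theorem 2.22]{AFP} gives
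\begin{equation}\label{f:bes}
\lim_{r\to0}\frac{\tau(B_r(x))}{\lambda(B_r(x))}
=\lim_{r\to0}\frac{[\tau]_{x,r}}{[\lambda]_{x,r}}
=\frac{d\tau}{d\lambda}(x)\qquad\text{for $\lambda$-a.e.\ }x.
\end{equation}

\begin{lemma}\label{l:leb}
Let $g\colon\Omega\times\R^m\to\R^k$ be a bounded Borel function, with $g(x,\cdot)$ continuous for $\lambda$-a.e.\ $x$. Then, for $\lambda$-a.e.\ $x$ and every compact $K\subset\R^m$,
\[
\lim_{r\to0}\fint_{B_r(x)}\sup_{w\in K}|g(y,w)-g(x,w)|\,d\lambda(y)=0.
\]
\end{lemma}

\begin{proof}
It suffices to consider countably many closed balls $K$. Apply \eqref{f:bes} to the measures $\|g(y,\cdot)-\psi\|_{C(K)}\,d\lambda(y)$, with $\psi$ in a countable dense subset of $C(K,\R^k)$, and let $\psi\to g(x,\cdot)$.
\end{proof}

\subsection{Functions of bounded variation}
We follow \cite[Chapter 3]{AFP}. For $u\in BV_{\rm loc}(\Omega,\R^m)$, we denote by $\Omega\setminus S_u$ the set of Lebesgue points and by $\ut$ the approximate limit. The jump set $J_u$ is countably $\hh$-rectifiable, $\hh(S_u\setminus J_u)=0$, and
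\[
Du=\nabla u\,\LN+D^cu+(u^+-u^-)\otimes\nu_u\,\hh\res J_u,\qquad |Du|\ll\hh.
\]
Outside $S_u$ we put $u^\pm:=\ut$, and we set $u^*:=(u^++u^-)/2$.

Let $B_r^\pm(x,\nu):=\{y\in B_r(x):\pm(y-x)\cdot\nu>0\}$. On a countably $\hh$-rectifiable set $\Sigma$ oriented by $\nu$, the symbols $u^\pm$ denote the one-sided traces. They satisfy
\begin{equation}\label{f:tru}
\lim_{r\to0}\fint_{B_r^\pm(x,\nu(x))}|u-u^\pm(x)|\,dy=0\qquad\text{for $\hh$-a.e.\ }x\in\Sigma.
\end{equation}
By \cite[Theorem 3.83]{AFP}, for $\LN$-a.e.\ $x$,
\begin{equation}\label{f:CZ}
\int_{B_r(x)}|u-\ell_x|\,dy=o(r^{N+1}),\qquad\text{where }\ell_x(y):=\ut(x)+\nabla u(x)(y-x).
\end{equation}
We write $Du=M|Du|$. By Alberti's rank-one theorem \cite{Alb}, there are Borel unit vector fields $a$ and $\nu$, with values in $\R^m$ and $\R^N$, such that
\begin{equation}\label{f:alb}
M=a\otimes\nu\qquad|D^cu|\text{-a.e.}
\end{equation}

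\subsection{Divergence--measure fields}
The space $\DM$ consists of the fields $\A\in L^\infty_{\rm loc}(\Omega,\R^N)$ whose divergence is a Radon measure. For such fields $|\Div\A|\ll\hh$ \cite[Proposition 3.1]{CF}. For any locally integrable field $\A$ and any unit vector $\nu$, define
\begin{gather*}
\Phi_{x,r}(\A):=\int_{B_r(x)}\A(y)\cdot\frac{y-x}{|y-x|}\,dy,\\
T^\pm_{x,r}(\A,\nu):=\pm\frac{N}{\omega_{N-1}r^N}\int_{B^\pm_r(x,\nu)}\A(y)\cdot\frac{y-x}{|y-x|}\,dy,
\qquad T^*_{x,r}:=\frac{T^+_{x,r}+T^-_{x,r}}2.
\end{gather*}
Then $T^*_{x,r}$ is odd in $\nu$, and
\begin{equation}\label{f:Tbound}
|T^\pm_{x,r}(\A,\nu)|\le C\fint_{B_r^\pm(x,\nu)}|\A|\,dy.
\end{equation}
Testing with $(r-|y-x|)_+$, we find
\begin{equation}\label{f:flux}
\Phi_{x,r}(\A)=[\Div\A]_{x,r}\qquad\text{for }\A\in\DM.
\end{equation}

On a countably $\hh$-rectifiable set $\Sigma\subset\Omega$ oriented by $\nu$, a field $\A\in\DM$ has weak normal traces $\Tr^\pm(\A,\Sigma)$. They are linear in $\A$, bounded by $\|\A\|_\infty$, and satisfy
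\begin{equation}\label{f:divS}
\Div\A\res\Sigma=\left[\Tr^+(\A,\Sigma)-\Tr^-(\A,\Sigma)\right]\hh\res\Sigma
\end{equation}
(see \cite[Section 3]{ACM}). We use the formula of \v Silhav\'y \cite[Theorem 4.4]{Sil}:
\begin{equation}\label{f:sil}
\Tr^\pm(\A,\Sigma)(x)=\lim_{r\to0}T^\pm_{x,r}(\A,\nu(x))\qquad\text{for $\hh$-a.e.\ }x\in\Sigma.
\end{equation}
To check it for $\Tr^+$, one may assume $\Sigma=\partial U$, with $U\Subset\Omega$ of class $C^1$ and inner normal $\nu$. The definition of the trace, tested with $\phi=(r-|\cdot-x|)_+$, reads
\[
\Phi_{x,r}(\chi_U\A)=\int_U\phi\,d\Div\A+\int_{\partial U}\phi\,\Tr^+(\A,\Sigma)\,d\hh.
\]
For $\hh$-a.e.\ $x\in\partial U$ we have $|\Div\A|(U\cap B_r(x))=o(r^{N-1})$, and \eqref{f:sil} follows at the Lebesgue points of the trace. The case of $\Tr^-$ is symmetric.

\subsection{Anzellotti's pairing}
Let $\A\in\DM$, and let $f$ be a scalar, locally bounded $BV_{\rm loc}$ function. Then $(\A,Df):=\Div(f\A)-f^*\Div\A$ is a measure, and $|(\A,Df)|\le\|\A\|_\infty|Df|$ (see \cite{Anz,CF,CD3}). Comi, Crasta, De Cicco and Malusa \cite[Section 4]{CCDM} proved that, if $Df=\nu_f|Df|$, then $\lim_{r\to0}T^*_{x,r}(\A,\nu_f(x))$ exists $|Df|$-a.e.\ and is the density of $(\A,Df)$ with respect to $|Df|$.

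We apply this to the components of $u\in\BVL$. At $|D^cu|$-a.e.\ point some $a_k$ is nonzero, and then $\nu_{u_k}=\sign(a_k)\nu$. Hence, for $|D^cu|$-a.e.\ $x$, the limit below exists, is bounded by $\|\A\|_\infty$, and satisfies
\begin{equation}\label{f:lin}
\frac{d(\A,Du_k)}{d|Du|}(x)=a_k(x)\lim_{r\to0}T^*_{x,r}(\A,\nu(x)),\qquad k=1,\dots,m.
\end{equation}

\section{A differentiability property of BV functions}\label{s:diff}

\begin{theorem}\label{t:diff}
Let $f\in BV_{\rm loc}(\Omega)$, and let $\lambda\ge0$ be any Radon measure in $\Omega$. For $\lambda$-a.e.\ $x\in\Omega\setminus S_f$ there is a positive function $\eps_x$, with $\eps_x(r)\to0$ as $r\to0$, such that for all small $r$
\[
\fint_{B_r(x)}|f-\widetilde f(x)|\,dy\le C\,\frac{|Df|(B_r(x))}{r^{N-1}}+\eps_x(r)\sup_{0<s\le2r}\frac{\lambda(B_s(x))}{s^{N-1}}.
\]
\end{theorem}

The proof combines two known ideas. The first is that the lack of monotonicity along lines, summed over all scales, is controlled by the total variation; compare Cheeger, Kleiner and Naor \cite[Section 6]{CKN}. The second is the choice of a critical radius for each level set, as in the boxing inequality (see \cite{MZ}).

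\begin{proof}
The statement is local, so we may assume that $f\in BV(\R^N)$ and that $\lambda$ is a finite measure in $\R^N$. For $s>0$ define
\[
g_s(y):=\fint_{B_s(0)}\Big(|f(y+z)-f(y)|+|f(y)-f(y-z)|-|f(y+z)-f(y-z)|\Big)\,dz\ \ge0.
\]

STEP 1. We show that
\begin{equation}\label{f:carl}
\int_0^\infty\!\!\int_{\R^N}g_s(y)\,dy\,\frac{ds}{s^2}\le2\log2\;|Df|(\R^N).
\end{equation}
Put $V(s):=\fint_{B_s(0)}\|f(\cdot+z)-f\|_{L^1}\,dz$. Then $0\le V(s)\le s|Df|(\R^N)$ and $\int g_s\,dy=2V(s)-V(2s)$. For $0<r_1<r_2$, a change of variable gives
\[
\int_{r_1}^{r_2}\frac{2V(s)-V(2s)}{s^2}\,ds
=2\int_{r_1}^{2r_1}\frac{V(s)}{s^2}\,ds-2\int_{r_2}^{2r_2}\frac{V(s)}{s^2}\,ds
\le2\log2\;|Df|(\R^N).
\]
Letting $r_1\to0$ and $r_2\to\infty$ proves \eqref{f:carl}.

\smallskip
STEP 2. We show that, for every $x\notin S_f$ and $r>0$,
\begin{equation}\label{f:point}
\fint_{B_r(x)}|f-\widetilde f(x)|\,dy\le C\,\frac{|Df|(B_r(x))}{r^{N-1}}+C\int_0^r\!\fint_{B_s(x)}g_s\,dy\,\frac{ds}s.
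\end{equation}
Let $\bar f$ be the mean of $f$ on $B_r(x)$, and set $\alpha:=\fint_{B_r(x)}|f-\bar f|\,dy$ and $c_0:=2^{-N-2}$. Suppose that
\begin{equation}\label{f:levels}
\bar f+4^N\alpha/c_0<t<\widetilde f(x),
\end{equation}
and let $d(s):=\LN(\{f>t\}\cap B_s(x))/\LN(B_s)$. Chebyshev's inequality gives $d(r)<4^{-N}c_0$, so $d<c_0$ on $[r/4,r]$. The function $d$ is continuous and tends to $1$ at $0$. Hence there is $s_t<r/4$ such that $d(s_t)=c_0$ and $d\le c_0$ on $[s_t,r]$.

Let $s\in[s_t,2s_t]$. Then $d(s)\ge2^{-N}c_0$ and $d(2s)\le c_0$. By the second bound, for each $y\in B_s(x)$ the set $\{z\in B_s(0):f(y+z)>t\}$ fills at most a quarter of $B_s(0)$. The same holds with $y-z$ in place of $y+z$. Therefore
\[
G(t,s):=\fint_{B_s(x)}\fint_{B_s(0)}\chi_{\{\max\{f(y+z),f(y-z)\}\le t<f(y)\}}\,dz\,dy\ge2^{-N-1}c_0.
\]
It follows that $\int_0^rG(t,s)\,ds/s\ge2^{-N-1}c_0\log2$ for every $t$ as in \eqref{f:levels}.

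On the other hand, $2(p-\max\{q,q'\})_+\le|q-p|+|p-q'|-|q-q'|$ for all real $p,q,q'$. Thus $2\int_\R G(t,s)\,dt\le\fint_{B_s(x)}g_s\,dy$. Integrating over the levels \eqref{f:levels}, we obtain
\[
\widetilde f(x)-\bar f\le C\alpha+C\int_0^r\!\fint_{B_s(x)}g_s\,dy\,\frac{ds}s.
\]
The same bound holds for $\bar f-\widetilde f(x)$, because $g_s$ does not change when $f$ is replaced by $-f$. The Poincar\'e inequality $\alpha\le Cr^{1-N}|Df|(B_r(x))$ now gives \eqref{f:point}.

\smallskip
STEP 3. For $x$ in the support of $\lambda$, set
\[
I(x,r):=\int_0^r\frac1{\lambda(B_{2s}(x))}\int_{B_s(x)}g_s\,dy\,\frac{ds}{s^2}.
\]
If $x\in B_s(y)$, then $B_s(y)\subset B_{2s}(x)$. Hence $\int_{B_s(y)}\lambda(B_{2s}(x))^{-1}\,d\lambda(x)\le1$ for all $y$ and $s$. Fubini's theorem and \eqref{f:carl} give $\int I(x,\infty)\,d\lambda(x)<\infty$. So $I(x,r)\to0$ as $r\to0$, for $\lambda$-a.e.\ $x$. The last term in \eqref{f:point} is at most $C\,I(x,r)\sup_{s\le2r}s^{1-N}\lambda(B_s(x))$, and the theorem follows.
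\end{proof}

We now single out radii at which the supremum in Theorem~\ref{t:diff} is controlled. Put $\delta_\lambda(x,r):=r^{-N}[\lambda]_{x,r}$. A \emph{regular radius} for $\lambda$ at $x$ is a rational number $r>0$ such that $B_{4r}(x)\Subset\Omega$ and
\[
0<\sup_{0<s\le4r}\delta_\lambda(x,s)\le8\,\delta_\lambda(x,r).
\]
The set of these radii is denoted by $R_\lambda(x)$. Since $s\,\lambda(B_s(x))\le[\lambda]_{x,2s}$, we have
\begin{equation}\label{f:reg}
\frac{\lambda(B_s(x))}{s^{N-1}}\le2^{N+3}\,\frac{[\lambda]_{x,r}}{r^N}
\qquad\text{for }r\in R_\lambda(x),\ 0<s\le2r.
\end{equation}

\begin{corollary}\label{c:diff}
Let $\lambda\ge0$ be a Radon measure with $\lambda\ll\hh$. Then $R_\lambda(x)$ accumulates at $0$ for $\lambda$-a.e.\ $x$. If $u\in BV_{\rm loc}(\Omega,\R^m)$, then for $\lambda$-a.e.\ $x\in\Omega\setminus S_u$ and every $e\in\R^m$
\begin{equation}\label{f:diffreg}
\limsup_{R_\lambda(x)\ni r\to0}\frac1{[\lambda]_{x,r}}\int_{B_r(x)}|e\cdot(u-\ut(x))|\,dy
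\le C\left|\Big(\frac{dDu}{d\lambda}(x)\Big)^{\!\top}e\right|.
\end{equation}
\end{corollary}

\begin{proof}
The set where $\limsup_{r\to0}r^{1-N}\lambda(B_r(x))=\infty$ is $\hh$-negligible \cite[Theorem 2.56]{AFP}, hence $\lambda$-negligible. Also, $\liminf_{r\to0}r^{-N}\lambda(B_r(x))>0$ for $\lambda$-a.e.\ $x$, by \eqref{f:bes} with $\tau=\LN$. Thus, for $\lambda$-a.e.\ $x$ there is $c_x>0$ such that $c_xr\le\delta_\lambda(x,r)\le1/c_x$ for small $r$.

Put $H(r):=\sup_{s\le r}\delta_\lambda(x,s)$, and suppose that there is no regular radius in $(0,r_0]$, with $r_0$ small. Then $8\delta_\lambda(x,s)\le H(4r)$ for all rational $s\le r\le r_0$. By continuity, $8H(r)\le H(4r)$ for $r\le r_0$. This yields $c_x4^{-k}r_0\le H(4^{-k}r_0)\le8^{-k}H(r_0)$ for every $k$, a contradiction.

For $e\in\Q^m$, inequality \eqref{f:diffreg} follows from Theorem~\ref{t:diff} with $f=e\cdot u$, from \eqref{f:bes} with $\tau=|Df|$, and from \eqref{f:reg}. The left-hand side of \eqref{f:diffreg} is then a finite seminorm in $e$. It is therefore continuous, and the inequality holds for every $e$.
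\end{proof}

\section{Assumptions on the vector field and preliminary results}\label{s:ass}

\subsection{Assumptions on $\B$ and the density $F$}
Let $\B\colon\Omega\times\R^m\to\R^N$ be a bounded Borel function. We assume:
\begin{itemize}
\item[(i)] $|\B(x,w)-\B(x,w')|\le L|w-w'|$ for all $x\in\Omega$ and $w,w'\in\R^m$;
\item[(ii)] there is a Radon measure $\sigma\ge0$, with $\sigma\ll\hh$, such that $\B(\cdot,w)\in\DM$ and $|\Div_x\B(\cdot,w)|\le\sigma$ for all $w\in\R^m$.
\end{itemize}
The condition $\sigma\ll\hh$ is not restrictive, since the least upper bound $\bigvee_w|\Div_x\B(\cdot,w)|$ satisfies it. Some refinements will use the following property, which is not a standing assumption:
\begin{itemize}
\item[(iii)] there is a Borel function $\widehat F$ such that $\Div_x\B(\cdot,w)=\widehat F(\cdot,w)\,\sigma$ for all $w$, and $\widehat F(x,\cdot)$ is continuous for $\sigma$-a.e.\ $x$.
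\end{itemize}

\begin{remark}\label{r:loc}
We consider locally bounded functions $u$, so local versions of these assumptions suffice. Indeed, on $\Omega'\Subset\Omega$ one can replace $\B(x,w)$ by $\B(x,\Psi(w))$. Here $\Psi$ is a smooth, bounded, $1$-Lipschitz map with bounded second derivatives, equal to the identity on a large ball.

In this sense the fields of \cite{CD4,CDM} satisfy (i)--(iii) with $m=1$. Their densities are Lipschitz in $w$ \cite[Lemma 3.1]{CD4}, and $\widehat F$ is obtained by extension from the rational values of $w$.
\end{remark}

We define
\begin{equation}\label{f:F}
F(x,w):=\limsup_{R_\sigma(x)\ni r\to0}\frac{\Phi_{x,r}(\B(\cdot,w))}{[\sigma]_{x,r}}
\end{equation}
if $R_\sigma(x)$ accumulates at $0$, and $F(x,w):=0$ otherwise.

\begin{lemma}\label{l:F}
The function $F$ is Borel, $|F|\le1$, and $\Div_x\B(\cdot,w)=F(\cdot,w)\,\sigma$ for every $w$. If (iii) holds, then for $\sigma$-a.e.\ $x$ and every $w$ the quotient in \eqref{f:F} converges as $r\to0$, and $F(x,w)=\widehat F(x,w)$.
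\end{lemma}

\begin{proof}
For each rational $r$, the set $\{x:r\in R_\sigma(x)\}$ is Borel and the quotient is continuous in $(x,w)$ on it. Hence $F$ is Borel. The next two assertions follow from \eqref{f:flux}, \eqref{f:bes} and Corollary~\ref{c:diff}. Under (iii) we may assume $|\widehat F|\le1$, and the last assertion follows from Lemma~\ref{l:leb} with $g=\widehat F$ and $\lambda=\sigma$.
\end{proof}

\subsection{Weak normal traces of $\B$}

\begin{lemma}\label{l:beta}
Assume (i)--(ii).

{\rm(a)} Let $\Sigma\subset\Omega$ be countably $\hh$-rectifiable and oriented by $\nu$, and write $\sigma\res\Sigma=\kappa\,\hh\res\Sigma$. For $\hh$-a.e.\ $x\in\Sigma$ the limits
\[
\beta^\pm(x,w):=\lim_{r\to0}T^\pm_{x,r}(\B(\cdot,w),\nu(x))
\]
exist for all $w$, are $L$-Lipschitz in $w$, and satisfy
\begin{equation}\label{f:Fjump}
\kappa(x)F(x,w)=\beta^+(x,w)-\beta^-(x,w)\qquad\text{for all }w.
\end{equation}
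On $\Sigma$ we set $\beta^*:=(\beta^++\beta^-)/2$.

{\rm(b)} Let $u\in\BVL$, and let $\nu$ be as in \eqref{f:alb}. For $|D^cu|$-a.e.\ $x$ the limit
\[
\beta^*(x,w):=\lim_{r\to0}T^*_{x,r}(\B(\cdot,w),\nu(x))
\]
exists for all $w$ and is $L$-Lipschitz in $w$.
\end{lemma}

\begin{proof}
For $w\in\Q^m$, the limits exist outside a common null set by \eqref{f:sil} and \eqref{f:lin}. The bound by $\|\A\|_\infty$, applied to $\A=\B(\cdot,w)-\B(\cdot,w')$, shows that they are $L$-Lipschitz on $\Q^m$. By \eqref{f:Tbound} the approximating functions are $CL$-Lipschitz in $w$, so both facts extend to $\R^m$.

For $\hh$-a.e.\ $x\in\Sigma$ we have $\sigma(B_r(x))/(\omega_{N-1}r^{N-1})\to\kappa(x)$. This is \eqref{f:bes} on the $C^1$ hypersurfaces that cover $\Sigma$. At such points, for all $w$,
\[
\frac{N[\sigma]_{x,r}}{\omega_{N-1}r^N}\to\kappa(x),
\qquad
\frac{N\Phi_{x,r}(\B(\cdot,w))}{\omega_{N-1}r^N}\to\beta^+(x,w)-\beta^-(x,w).
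\]
If $\kappa(x)>0$, all small rational radii are regular and \eqref{f:Fjump} follows. If $\kappa(x)=0$, both sides of \eqref{f:Fjump} vanish, because $|\Phi_{x,r}(\B(\cdot,w))|\le[\sigma]_{x,r}$.
\end{proof}

\subsection{A basic estimate on the composite function}
The next lemma follows the regularization argument used in \cite{ACDD,CD4}.

\begin{lemma}\label{l:basic}
Assume (i)--(ii), and let $u\in\BVL$. Then $\vv(x):=\B(x,u(x))$ belongs to $\DM$, and $|\Div\vv|\le\sigma+\sqrt N\,L|Du|$.
\end{lemma}

\begin{proof}
Let $\B_\eps$ be obtained by mollifying $\B$ in $x$ with a standard kernel $\rho_\eps$, and then in $w$ at scale $\eps$. On any $\Omega'\Subset\Omega$ and for small $\eps$, we have $|\Div_x\B_\eps(x,w)|\le\rho_\eps*\sigma(x)$ and $|\nabla_w\B_\eps|\le\sqrt NL$. The smooth field $\vv_\eps(x):=\B_\eps(x,\rho_\eps*u(x))$ therefore satisfies
\[
|\Div\vv_\eps|\le\rho_\eps*\big(\sigma+\sqrt NL|Du|\big).
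\]
By (i) and Lemma~\ref{l:leb} with $\lambda=\LN$, the fields $\vv_\eps$ converge to $\vv$ boundedly and a.e. The estimate passes to the limit.
\end{proof}

\section{Main results}\label{s:main}

We first state the results and comment on them. The proofs occupy the second half of the section.

\begin{theorem}[Chain rule]\label{t:chain}
Let $\B$ satisfy (i)--(ii), and let $F$ be defined by \eqref{f:F}. For every $u\in\BVL$, the field $\vv(x)=\B(x,u(x))$ belongs to $\DM$ and
\begin{equation}\label{f:chain}
\Div\vv=\tfrac12\left[F(x,u^+(x))+F(x,u^-(x))\right]\sigma+\mu,
\end{equation}
where $\mu$ is a Radon measure such that
\begin{equation}\label{f:mu}
|\mu|\le CL\,|Du|,\qquad C=C(N,m).
\end{equation}
If (iii) also holds, one can take $C=\sqrt{\min\{N,m\}}$.
\end{theorem}

We call $\mu$ the \emph{pairing} of $\B$ and $u$. By Remark~\ref{r:loc} and Lemma~\ref{l:F}, Theorem~\ref{t:chain} contains \cite[Theorem 4.3]{CD4}, with the same measure $\mu$ and the same constant.

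A formula like \eqref{f:chain}--\eqref{f:mu}, with $F$ bounded, implies an estimate of the type below. Hence the assumptions cannot be weakened.

\begin{proposition}[Necessity of the assumptions]\label{p:nec}
Let $\B\colon\Omega\times\R^m\to\R^N$ be bounded, Borel, and continuous in $w$. Suppose that there are a Radon measure $\sigma_0$ and a constant $L$ such that
\[
|\Div[\B(x,u(x))]|\le\sigma_0+L|Du|\qquad\text{for all }u\in\BVL.
\]
Then (ii) holds, and (i) holds for $x$ outside an $\LN$-null set.
\end{proposition}

\begin{proposition}[Traces of the composite function]\label{p:tr}
In the setting of Theorem~\ref{t:chain}, let $\Sigma\subset\Omega$ be an oriented countably $\hh$-rectifiable set. Then
\[
\Tr^\pm(\vv,\Sigma)(x)=\beta^\pm(x,u^\pm(x))\qquad\text{for $\hh$-a.e.\ }x\in\Sigma.
\]
\end{proposition}

To represent $\mu$ we need some notation. Write $\mu=\Theta\,|Du|$, and let $\mu^{ac}$, $\mu^c$, $\mu^j$ be the products of $\Theta$ with the absolutely continuous, Cantor and jump parts of $|Du|$. For $x\notin S_u$ and a Borel map $f\colon B_r(x)\to\R^m$, put
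\[
\Delta_{x,r}(f):=\int_{B_r(x)}\left[\B(y,f(y))-\B(y,\ut(x))\right]\cdot\frac{y-x}{|y-x|}\,dy.
\]
Let $\vartheta:=d\sigma/d|Du|$. Set $R(x):=R_\sigma(x)$ if $\vartheta(x)>0$, and $R(x):=R_{|Du|}(x)$ otherwise.

At points where \eqref{f:alb} holds, the role of the affine map $\ell_x$ is played by
\[
\ell_{x,r}(y):=\ut(x)+\gamma_{x,r}\big((y-x)\cdot\nu(x)\big)\,a(x).
\]
Here $\gamma_{x,r}(t)$ is the mean of $a(x)\cdot(u-\ut(x))$ on the $(N-1)$-dimensional disk of center $x+t\nu(x)$ and radius $r$ orthogonal to $\nu(x)$. Thus $\ell_{x,r}$ depends on one variable and takes values in the line $\ut(x)+\R\,a(x)$.

\begin{theorem}[Representation of the pairing]\label{t:repr}
In the setting of Theorem~\ref{t:chain},
\begin{align}
\mu^{ac}&=\Big(\liminf_{r\to0}\frac{N+1}{\omega_Nr^{N+1}}\,\Delta_{x,r}(\ell_x)\Big)\,\LN,\label{f:ac}\\
\mu^c&=\Big(\liminf_{R(x)\ni r\to0}\frac{\Delta_{x,r}(\ell_{x,r})}{[\,|Du|\,]_{x,r}}\Big)\,|D^cu|,\label{f:c}\\
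\mu^j&=\left[\beta^*(x,u^+(x))-\beta^*(x,u^-(x))\right]\hh\res J_u.\label{f:j}
\end{align}
If (iii) holds, both lower limits are limits.
\end{theorem}

Under additional assumptions the densities are derivatives with respect to $w$, and the profile $\gamma_{x,r}$ disappears.

\begin{theorem}[Explicit densities]\label{t:expl}
In the setting of Theorem~\ref{t:chain}, the following hold.
\begin{itemize}
\item[(a)] If $\B(x,\cdot)$ is of class $C^1$ for a.e.\ $x$, then $\mu^{ac}=\tr\big(\nabla_w\B(x,u)\nabla u\big)\,\LN$.
\item[(b)] Suppose that $\B(x,\cdot)$ is of class $C^1$ and that $\nabla_w\B(x,\cdot)$ has a modulus of continuity independent of $x$. Then $\beta^*(x,\cdot)$ is of class $C^1$ for $|D^cu|$-a.e.\ $x$, and
\[
\mu^c=\nabla_w\beta^*(x,\ut(x))\cdot a(x)\,|D^cu|.
\]
\item[(c)] If (iii) holds, then, with no differentiability assumption,
\[
Q_h(x):=\frac{\beta^*(x,\ut(x)+h\,a(x))-\beta^*(x,\ut(x))}h
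\]
converges to $\Theta$ weakly$^*$ in $L^\infty(|D^cu|)$ as $h\to0$. In particular, $\Theta=\lim_{h\to0}Q_h$ holds $|D^cu|$-a.e.\ on the set where this limit exists.
\end{itemize}
\end{theorem}

\begin{remark}
Let $f\colon\Omega\times\R^m\to\R$ be bounded and uniformly Lipschitz in $w$, and suppose that $\bigvee_w|D_xf(\cdot,w)|$ is a Radon measure. Theorems~\ref{t:chain} and~\ref{t:repr}, applied to the fields $f\,e_i$, describe the full derivative of $f(x,u(x))$. For locally bounded $u$, this gives a nonautonomous chain rule in $BV$ without the $C^1$ assumption and the continuity assumptions (H2), (H3) of \cite{ACDD}.
\end{remark}

\begin{example}[The choice of $F$ matters]\label{e:version}
Let $c$ be the Cantor--Vitali function. Take $\Omega=(0,1)^N$, $m=1$ and $\sigma=|D[c(x_1)]|$.

The field $\B(x,w)=\min\{|w-c(x_1)|,1\}\,e_1$ satisfies (i)--(ii). It does not satisfy (iii), since its density is $\sign(c(x_1)-w)$ for $0<w<1$.

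For the field $\B(x,w)=c(x_1)e_1$, the function $F'(x,w)=\chi_{\{w\ne x_1\}}$ is a density of $\Div_x\B(\cdot,w)$ for every $w$. However, for $u(x)=x_1$ the measure $\Div\vv-F'(x,u)\sigma$ equals $\sigma$, which is singular with respect to $|Du|$.
\end{example}

\begin{example}[The limit in Theorem~\ref{t:expl}(c) need not be pointwise]\label{e:nondiff}
Let $\Omega=(0,1)^2$, $m=1$ and $u(x)=c(x_1)$. Choose $\psi\in C^\infty(\R)$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. For $k\ge1$, choose $c_k\in C^\infty([0,1])$ with $|c_k-c|\le4^{-k-1}$, and $n_k\ge8^k(1+\|c_k'\|_\infty)$. Define
\[
\B:=\sum_{k\ge1}(\partial_{x_2}H_k,-\partial_{x_1}H_k),
\qquad
H_k(x,w):=\frac{4^{-k}}{n_k}\,\psi\big(4^k(w-c_k(x_1))\big)\sin(n_kx_2).
\]
The series converges uniformly, so $\B$ is bounded and continuous, and $\Div_x\B=0$. The second component is Lipschitz in $w$ by the choice of $n_k$. So is the first, because the $w$-derivatives of its terms are uniformly bounded and are supported in the disjoint sets $\{\frac34\le4^k(w-c(x_1))\le\frac94\}$. Thus (i)--(iii) hold with $\sigma=0$.

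Here $a=1$, $\nu=e_1$ and $\beta^*=\B\cdot e_1$. For $h_k=3\cdot4^{-k}$ we find
\[
Q_{h_k}=\frac13\sum_{j\ge k}4^{k-j}\cos(n_jx_2),
\qquad
Q_{h_k}-\frac14Q_{h_{k+1}}=\frac13\cos(n_kx_2).
\]
The sequence $\cos(n_kx_2)$ diverges for a.e.\ $x_2$, since it tends weakly$^*$ to $0$ while its square tends weakly$^*$ to $1/2$. As $|D^cu|=Dc\otimes\mathcal L^1$, the function $\beta^*(x,\cdot)$ fails to be differentiable at $\ut(x)$ for $|D^cu|$-a.e.\ $x$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{p:tr}]
By Lemma~\ref{l:basic}, $\vv\in\DM$. By (i), \eqref{f:Tbound} and \eqref{f:tru}, for $\hh$-a.e.\ $x\in\Sigma$,
\[
\left|T^\pm_{x,r}\big(\vv-\B(\cdot,u^\pm(x)),\nu(x)\big)\right|
\le CL\fint_{B_r^\pm(x,\nu(x))}|u-u^\pm(x)|\,dy\to0.
\]
The conclusion follows from \eqref{f:sil} and Lemma~\ref{l:beta}(a), whose exceptional set does not depend on $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chain}]
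By Lemmas~\ref{l:F} and~\ref{l:basic}, formula \eqref{f:chain} defines a Radon measure $\mu\ll\hh$. In particular, $\mu$ does not charge $S_u\setminus J_u$.

\smallskip
STEP 1. We estimate $\mu$ on $J_u$. By \eqref{f:divS}, Proposition~\ref{p:tr} and \eqref{f:Fjump}, the density of $\mu\res J_u$ with respect to $\hh$ is
\[
\beta^+(x,u^+)-\beta^-(x,u^-)-\tfrac12\left[(\beta^+-\beta^-)(x,u^+)+(\beta^+-\beta^-)(x,u^-)\right].
\]
This equals $\beta^*(x,u^+)-\beta^*(x,u^-)$, whose modulus is at most $L|u^+-u^-|$. Hence $|\mu|\le L|Du|$ on $J_u$. This computation also proves \eqref{f:j}.

\smallskip
STEP 2. We estimate $\mu$ on $\Omega\setminus S_u$. Write $\Div\vv=\theta\sigma+\tau$ with $\tau\perp\sigma$. Lemma~\ref{l:basic} gives $|\tau|\le\sqrt NL|Du|$. By \eqref{f:flux} and \eqref{f:bes}, $\Phi_{x,r}(\vv)/[\sigma]_{x,r}\to\theta(x)$ for $\sigma$-a.e.\ $x$. We now use \eqref{f:F}, (i), and Corollary~\ref{c:diff} with $\lambda=\sigma$. For $\sigma$-a.e.\ $x\notin S_u$ they give
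\[
\begin{split}
|\theta(x)-F(x,\ut(x))|
&\le\limsup_{R_\sigma(x)\ni r\to0}\frac{|\Phi_{x,r}(\vv-\B(\cdot,\ut(x)))|}{[\sigma]_{x,r}}\\
&\le\limsup_{R_\sigma(x)\ni r\to0}\frac L{[\sigma]_{x,r}}\int_{B_r(x)}|u-\ut(x)|\,dy
\le CL\left|\frac{dDu}{d\sigma}(x)\right|.
\end{split}
\]
On $\Omega\setminus S_u$ we have $\mu=(\theta-F(x,\ut))\sigma+\tau$. Since $|dDu/d\sigma|\,\sigma\le|Du|$, estimate \eqref{f:mu} follows.

The improved constant under (iii) is obtained in Step 3 of the proof of Theorem~\ref{t:expl}. It is not used before that point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nec}]
Constant functions $u$ give (ii). Next, fix $w,w'\in\R^m$ and a unit vector $\nu$, and let $\Pi_t:=\{x\in\Omega:x\cdot\nu=t\}$. For a.e.\ $t$ we have $\sigma_0(\Pi_t)=0$, and $\hh$-a.e.\ point of $\Pi_t$ is a Lebesgue point of $\B(\cdot,w)$ and of $\B(\cdot,w')$.

For such $t$, let $u=w$ on $\{x\cdot\nu>t\}$ and $u=w'$ elsewhere. By \eqref{f:sil}, the normal traces of $\vv$ on $\Pi_t$ are $\B(x,w)\cdot\nu$ and $\B(x,w')\cdot\nu$. The hypothesis and \eqref{f:divS} give
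\[
|(\B(x,w)-\B(x,w'))\cdot\nu|\le L|w-w'|
\]
for $\hh$-a.e.\ $x\in\Pi_t$, and hence for $\LN$-a.e.\ $x\in\Omega$. Let $w,w',\nu$ vary in countable dense sets, and use the continuity in $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:repr}]
Formula \eqref{f:j} has already been proved. We shall use that, by (i),
\begin{equation}\label{f:Dlip}
|\Delta_{x,r}(f)-\Delta_{x,r}(g)|\le L\int_{B_r(x)}|f-g|\,dy.
\end{equation}

STEP 1. We prove \eqref{f:ac}. Note that $[\LN]_{x,r}=\omega_Nr^{N+1}/(N+1)$, and put $\varsigma:=d\sigma/d\LN$. For $\LN$-a.e.\ $x$,
\[
\lim_{r\to0}\frac{\Phi_{x,r}(\vv)}{[\LN]_{x,r}}=\frac{d\mu}{d\LN}(x)+F(x,\ut(x))\varsigma(x),
\qquad
\limsup_{r\to0}\frac{\Phi_{x,r}(\B(\cdot,\ut(x)))}{[\LN]_{x,r}}=F(x,\ut(x))\varsigma(x).
\]
The first identity follows from \eqref{f:bes} and \eqref{f:chain}. In the second, both sides vanish if $\varsigma(x)=0$. If $\varsigma(x)>0$, then $\delta_\sigma(x,r)/r$ has a finite positive limit, so all small rational radii are regular. The identity then follows from \eqref{f:F} and the continuity in $r$.

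Subtracting, we get $d\mu/d\LN(x)=\liminf_{r\to0}\Delta_{x,r}(u)/[\LN]_{x,r}$. By \eqref{f:CZ} and \eqref{f:Dlip} we may replace $u$ by $\ell_x$.

\smallskip
STEP 2. We collect some properties of $|D^cu|$-a.e.\ point $x$. Write $P_r:=[\,|Du|\,]_{x,r}$. On $\{\vartheta>0\}$ we have $|Du|\ll\sigma$. Moreover, at $|Du|$-a.e.\ point of this set,
\[
\frac{\sigma(B_r(x))}{|Du|(B_r(x))}\to\vartheta(x),\qquad
\frac{[\sigma]_{x,r}}{P_r}\to\vartheta(x),\qquad
\frac{dDu}{d\sigma}(x)=\frac{M(x)}{\vartheta(x)}.
\]
Apply \eqref{f:reg} and Corollary~\ref{c:diff}, with $\lambda=\sigma$ on $\{\vartheta>0\}$ and with $\lambda=|Du|$ on $\{\vartheta=0\}$. In both cases $R(x)$ accumulates at $0$, and
\begin{gather}
r\,|Du|(B_{2r}(x))\le CP_r\qquad\text{for small }r\in R(x),\label{f:doub}\\
\limsup_{R(x)\ni r\to0}\frac1{P_r}\int_{B_r(x)}|e\cdot(u-\ut(x))|\,dy\le C|e\cdot a(x)|\qquad\text{for all }e\in\R^m.\label{f:tang}
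\end{gather}
Furthermore, $\Phi_{x,r}(\vv)/P_r\to\Theta(x)+F(x,\ut(x))\vartheta(x)$. The upper limit of $\Phi_{x,r}(\B(\cdot,\ut(x)))/P_r$ along $R(x)$ equals $F(x,\ut(x))\vartheta(x)$. This follows from \eqref{f:F} if $\vartheta(x)>0$, and from (ii) if $\vartheta(x)=0$. Hence
\begin{equation}\label{f:Theta}
\Theta(x)=\liminf_{R(x)\ni r\to0}\frac{\Delta_{x,r}(u)}{P_r}.
\end{equation}

\smallskip
STEP 3. We prove \eqref{f:c}. By \eqref{f:Theta} and \eqref{f:Dlip}, it is enough to show that $\int_{B_r(x)}|u-\ell_{x,r}|\,dy=o(P_r)$ along $R(x)$. We may assume that $x$ is a Lebesgue point of $M$ with respect to $|Du|$. Write $a=a(x)$ and $\nu=\nu(x)$.

For $e\perp a$ we have $e\cdot(u-\ell_{x,r})=e\cdot(u-\ut(x))$, and this component is handled by \eqref{f:tang}. For the component along $a$, consider the cylinder of center $x$, axis $\nu$, radius $r$ and height $2r$. It contains $B_r(x)$ and is compactly contained in $B_{2r}(x)$. Apply the Poincar\'e inequality on its sections orthogonal to $\nu$, first to mollifications of $a\cdot u$. Since $M(x)^\top a=\nu$, we obtain
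\[
\begin{split}
\int_{B_r(x)}|a\cdot(u-\ell_{x,r})|\,dy
&\le Cr\,\big|(\mathrm{Id}-\nu\otimes\nu)D(a\cdot u)\big|(B_{2r}(x))\\
&\le Cr\int_{B_{2r}(x)}|M-M(x)|\,d|Du|.
\end{split}
\]
The right-hand side is $o(P_r)$ by \eqref{f:doub}.

Finally, under (iii) the upper limits in Steps 1 and 2 are limits, by Lemma~\ref{l:F}. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:expl}]
STEP 1. We prove (a). Let $x$ be a point at which Lemma~\ref{l:leb} holds for $g=\nabla_w\B$ and $\lambda=\LN$, and let $Z:=\nabla_w\B(x,\ut(x))\nabla u(x)$. Integrating $\nabla_w\B(y,\cdot)$ along the segment from $\ut(x)$ to $\ell_x(y)$, we get
\[
\int_{B_r(x)}|\B(y,\ell_x(y))-\B(y,\ut(x))-Z(y-x)|\,dy=o(r^{N+1}).
\]
The field $y\mapsto Z(y-x)$ has divergence $\tr Z$. So (a) follows from \eqref{f:flux} and \eqref{f:ac}.

\smallskip
STEP 2. We prove (b). Let $\eta$ be a bounded, nondecreasing modulus of continuity for $\nabla_w\B$. The functions $w\mapsto T^*_{x,r}(\B(\cdot,w),\nu(x))$ have bounded and equicontinuous gradients, by \eqref{f:Tbound}. Hence their limit $\beta^*(x,\cdot)$ is of class $C^1$.

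For $q\in\Q^m$ and rational $h>0$, consider the countably many fields
\[
\A_k:=\frac{\B(\cdot,q+he_k)-\B(\cdot,q)}h\in\DM,\qquad k=1,\dots,m.
\]
We have $\Div(u_k\A_k)=(\A_k,Du_k)+u_k^*\Div\A_k$. Apply \eqref{f:bes} with $\lambda=|Du|$ to $\Div(u_k\A_k)$ and to $\Div\A_k$, and use \eqref{f:flux} and \eqref{f:lin}. For $|D^cu|$-a.e.\ $x$ and all $q,h,k$, we obtain
\begin{equation}\label{f:Ak}
\lim_{r\to0}\frac{\Phi_{x,r}\big((u_k-\ut_k(x))\A_k\big)}{P_r}
=a_k(x)\,\frac{\beta^*(x,q+he_k)-\beta^*(x,q)}h.
\end{equation}

Fix such a point, at which \eqref{f:doub}--\eqref{f:Theta} also hold, and put $w_0:=\ut(x)$. Taylor's formula gives
\begin{multline*}
\Big|\B(y,u(y))-\B(y,w_0)-\sum_k(u_k(y)-\ut_k(x))\A_k(y)\Big|\\
\le C\big[\eta(|u(y)-w_0|)+\eta(|q-w_0|+h)\big]\,|u(y)-w_0|.
\end{multline*}
By the Sobolev--Poincar\'e inequality, \eqref{f:doub} and \eqref{f:tang},
\[
\Big(\fint_{B_r(x)}|u-w_0|^{\frac N{N-1}}\,dy\Big)^{\frac{N-1}N}\le C\,\frac{P_r}{r^N}
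\qquad\text{for small }r\in R(x).
\]
Since $x\notin S_u$, the mean of $\eta(|u-w_0|)^N$ on $B_r(x)$ tends to $0$. H\"older's inequality then gives $\int_{B_r(x)}\eta(|u-w_0|)\,|u-w_0|\,dy=o(P_r)$ along $R(x)$. From \eqref{f:Theta} and \eqref{f:Ak} we conclude that
\[
\Big|\Theta(x)-\sum_ka_k(x)\,\frac{\beta^*(x,q+he_k)-\beta^*(x,q)}h\Big|\le C\eta(|q-w_0|+h).
\]
Letting $q\to w_0$ and $h\to0$ proves (b).

\smallskip
STEP 3. Assume (iii). We regularize $\B$ along a fixed direction $e\in\R^m$. Let $\varrho$ be a smooth probability density supported in the unit ball of $\R^m$. For $h\ne0$ and a function $g(x,w)$, set
\[
g^h(x,w):=\int_0^1\!\!\int_{\R^m}g(x,w+the+h^2\zeta)\,\varrho(\zeta)\,d\zeta\,dt.
\]
The field $\B^h$ satisfies (i)--(iii) with the same $L$ and $\sigma$, and with density $\widehat F^h$. It also satisfies the hypotheses of (a) and (b). By dominated convergence, its mean normal trace at $|D^cu|$-a.e.\ point is $(\beta^*)^h$.

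Let $\mu_h=\Theta_h|Du|$ be the pairing of $\B^h$ and $u$. Parts (a) and (b), formula \eqref{f:j}, and the bound $|\nabla_w\B^h|\le\sqrt{\min\{N,m\}}\,L$ give
\[
|\Theta_h|\le\sqrt{\min\{N,m\}}\,L.
\]
As $h\to0$, the fields $\B^h(x,u)$ converge uniformly to $\vv$, and $\widehat F^h(x,u^\pm)\to\widehat F(x,u^\pm)$ boundedly and $\sigma$-a.e. By Lemma~\ref{l:F} and \eqref{f:chain}, $\mu_h\to\mu$ in the sense of distributions. Therefore $\Theta_h\to\Theta$ weakly$^*$ in $L^\infty(|Du|)$. In particular $|\Theta|\le\sqrt{\min\{N,m\}}\,L$, which completes the proof of Theorem~\ref{t:chain}.

\smallskip
STEP 4. We prove (c). By (b), $\Theta_h=\nabla_w(\beta^*)^h(x,\ut)\cdot a$ holds $|D^cu|$-a.e. Moreover,
\[
\nabla_w(\beta^*)^h(x,w)\cdot e
=\int_{\R^m}\frac{\beta^*(x,w+he+h^2\zeta)-\beta^*(x,w+h^2\zeta)}h\,\varrho(\zeta)\,d\zeta.
\]
Since $\beta^*(x,\cdot)$ is $L$-Lipschitz, it follows that
\[
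|\Theta_h-Q_h|\le2L|a-e|+2L|h|\qquad|D^cu|\text{-a.e.}
\]
The functions $Q_h$ are bounded by $L$ and do not depend on $e$. Let $Q$ be their weak$^*$ limit along some sequence $h_j\to0$. By Step 3, $|\Theta-Q|\le2L|a-e|$ holds $|D^cu|$-a.e., for every $e\in\Q^m$. Hence $Q=\Theta$, and the whole family converges. The last assertion of (c) follows by dominated convergence.
\end{proof}

\section{The Gauss--Green formula}\label{s:GG}

Let $E\Subset\Omega$ be a set of finite perimeter, and let $E^1$ be the set of its points of density one. We orient the reduced boundary $\partial^*E$ by the inner normal. The following result extends \cite[Theorem 6.1]{CD4} to our setting.

\begin{theorem}[Gauss--Green formula]
Let $\B$ satisfy (i)--(ii), let $u\in\BVL$, and let $\mu$ be their pairing. Put $\overline F(x):=\frac12[F(x,u^+(x))+F(x,u^-(x))]$. Then
\begin{align*}
\int_{E^1}\overline F\,d\sigma+\mu(E^1)&=-\int_{\partial^*E}\beta^+(x,u^+(x))\,d\hh,\\
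\int_{E^1\cup\partial^*E}\overline F\,d\sigma+\mu(E^1\cup\partial^*E)&=-\int_{\partial^*E}\beta^-(x,u^-(x))\,d\hh,
\end{align*}
where the traces on the right are taken on $\partial^*E$.
\end{theorem}

\begin{proof}
For every $\A\in\DM$ one has $\Div\A(E^1)=-\int_{\partial^*E}\Tr^+(\A,\partial^*E)\,d\hh$ (see \cite[Theorem 5.1]{CD3} and \cite{CP}). By \eqref{f:divS}, the same identity holds with $E^1\cup\partial^*E$ and $\Tr^-$. Take $\A=\vv$, and apply Theorem~\ref{t:chain} and Proposition~\ref{p:tr}.
\end{proof}

\end{document}
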